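\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\re{{\rm Re}\,}
\def\inu{\int_\nu}
\def\cA{{\cal A}} \def\cJ{{\cal J}} \def\cL{{\cal L}}
\def\cP{{\cal P}} \def\cQ{{\cal Q}}

\begin{document}

\begin{center}
{\bf\large INDUCED GLUON RADIATION IN A FINITE QUARK-GLUON PLASMA:\\[2pt]
ONE EXPANSION FOR ALL ENERGIES AND OPACITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The gluon spectrum induced by a QCD medium of length $L$ is calculated without freezing the Coulomb logarithm and without a matching scale. We obtain a series whose first term is the single scattering formula evaluated at a complex effective length, which is fixed by one quadrature. The remainder after any number of terms is bounded uniformly in the gluon energy, the length and the opacity. For screened Coulomb scattering the series always converges. Its first $n$ terms are exact to $n$-th order in opacity, and at the same time have a relative error of at most the order of the $(n+1)$-th inverse power of the Coulomb logarithm, for every $L$. For infinite matter we give the rate in closed form to third order in the inverse logarithm.
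\end{abstract}

\section{Introduction}

Multiple scattering suppresses the radiation of a fast particle once the formation time exceeds the mean free path \cite{LPM}. For a quark-gluon plasma of finite length $L$, described by the Gyulassy-Wang (GW) model \cite{GW}, Baier, Dokshitzer, Mueller, Peign\'e and Schiff \cite{BDMPS} (BDMPS below) reduced the problem to a Schr\"odinger equation and discovered the $L^2$ law of energy loss. They replaced the potential $B^2\ln(1/B^2)$ by an oscillator, and expected the result to have logarithmic accuracy for small
\[
\kappa=\lambda\mu^2/2\omega .
\]
Here $\omega$ is the gluon energy, $\lambda$ the gluon mean free path and $\mu$ the screening mass. The formalism reached its present form in \cite{Z,BDMS}. For a parton produced in the medium the oscillator spectrum is $(2\alpha_sC_R/\pi)\ln|\cos\Omega L|$, where $\Omega$ is the complex frequency.

Several expansions go beyond this formula. The opacity expansion \cite{GLV} proceeds in powers of $N=L/\lambda$. The first correction to the oscillator was found for QED in \cite{BK} and for infinite QCD matter in \cite{AD}. The improved opacity expansion \cite{MT} does this at finite $L$. With a suitable matching scale it interpolates between the known limits, and it has been carried to second order \cite{BM}. Isaksen, Takacs and Tywoniuk \cite{ITT} cover the $(\omega,L)$ plane by joining three different series. The equation can also be solved numerically \cite{num}, and Rodr\'iguez Calvo \cite{RC} has recently written its solution as an average over random oscillators, evaluated by Monte Carlo sampling. To our knowledge, no analytic approximation has been given an error bound valid for all $\omega$ and $L$.

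The present paper gives such an approximation, together with all its corrections. We write $\omega\,dI/d\omega=(2\alpha_sC_R/\pi)\,S$. The first approximation to $S$ is
\begin{equation}\label{main}
S_1=\re\int_0^L dt\;\Phi\big(\Lambda(t)\big),\qquad
t=\int_0^{\Lambda(t)}\frac{dG}{\sqrt{1-4G\,[\Phi(\Lambda(t))-\Phi(G)]}}\;,
\end{equation}
where $\Phi$ is the single scattering function (\ref{Phi}). Setting $\Lambda(t)=t$ would give the first order in opacity. Higher approximations $S_n$ follow from the recursion (\ref{rec}). Our main result is the uniform bound (\ref{rel}) on their error. In the GW model it implies
\begin{equation}\label{GWerr}
\frac{|S-S_n|}{S}\le C_n\min\left\{\frac1{\ln^{n+1}(2+1/\kappa)}\;,\;
\frac{[\min(1,N,\kappa N^2)]^n}{\ln\big(2+\kappa\min(1,N)\big)}\right\}
\end{equation}
for all $\kappa>0$ and $N>0$, with $C_n$ depending only on $n$. The one formula (\ref{main}) is thus asymptotically exact in the dilute, Bethe-Heitler, coherent and single hard scattering regimes, and across the transition between the last two.

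There is no small parameter when $\kappa\sim1$ and $N\gtrsim1$. We prove that the series converges there too, and that for infinite matter the exact rate never differs from the first approximation by more than one fifth. We have not evaluated the constants $C_n$.

The average over random oscillators is taken from \cite{RC}, which builds on Arnold's solution for a time dependent frequency \cite{Arnold}. Our effective medium is the coherent potential of the theory of alloys \cite{Soven}, and random Riccati equations go back to Frisch and Lloyd \cite{FL}. The error is controlled by replacing one medium by the other slice by slice, in the spirit of Lindeberg's proof of the central limit theorem.

Section 2 specifies the model, and section 3 introduces the relevant scales. In section 4 we define the effective medium and derive an exact series around it. Section 5 contains the solution (\ref{main}), the error bounds and the limit of infinite matter. The energy loss is treated in section 6. The estimates used in the text are proved in Appendices A to E.

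\section{General expression of the induced spectrum}

\subsection{Model for multiple scattering}

A parton in the colour representation $R$ is produced at $t=0$ and crosses a uniform medium which ends at $t=L$. We start from the standard formula for a soft massless gluon, integrated over transverse momentum \cite{Z,BDMS,ITT},
\begin{equation}\label{start}
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\omega^2}\,\re\int_0^\infty\! dt\int_t^\infty\! dt'\;
\nabla_{B'}\!\cdot\!\nabla_B\,[{\cal K}-{\cal K}_0](\vec B',t';\vec B,t)\Big|_{B=B'=0}.
\end{equation}
Here ${\cal K}$ is the propagator of the Hamiltonian $-\nabla_B^2/2\omega-i\,v(B^2)\Theta(L-t)$, and ${\cal K}_0$ is the free propagator. We allow any potential of the form
\begin{equation}\label{class}
v(X)=\int_0^\infty\nu(ds)\,(1-e^{-sX}),\qquad \nu\ge0,\qquad 0<\int\nu(ds)\ln(1+s)<\infty .
\end{equation}
This means that the elastic cross section is a superposition of Gaussians. Abbreviating $\int\nu(ds)$ by $\inu$, we define
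\begin{equation}\label{Phi}
\rho=\frac{2i}\omega,\qquad \sigma=\rho s,\qquad \Phi(g)=\inu\ln(1+\sigma g).
\end{equation}

The GW potential $v=[1-\mu BK_1(\mu B)]/\lambda$ corresponds to $s=\mu^2/4\alpha$ and $\nu=e^{-\alpha}d\alpha/\lambda$. Then
\begin{equation}\label{f}
\Phi(g)=\frac1\lambda f\Big(\frac{i\kappa g}\lambda\Big),\qquad f(u)=\ln u+\gamma_E+e^uE_1(u).
\end{equation}
The thermal kernel $m_D^2/[q^2(q^2+m_D^2)]$ of \cite{AGZ} has $\nu=\alpha_sN_cT\,(1-e^{-m_D^2/4s})\,ds/s$, and $g\Phi'(g)=\alpha_sN_cT\,f(im_D^2g/2\omega)$.

For a gluon carrying a finite fraction $x$ of the energy $E$ one has $dI/dx=(\alpha_s/\pi)P(x)S$, with $P$ the splitting function, after the replacements \cite{Z,BDMS}
\[
\omega\to x(1-x)E,\qquad
v(X)\to\tfrac12v(X)+\tfrac12v\big((1-x)^2X\big)+\Big(\frac{C_R}{N_c}-\frac12\Big)v(x^2X).
\]
This is again of the form (\ref{class}) for an incident gluon, and for a quark at large $N_c$. For the thermal kernel it is so at any $N_c$, since the measure of $v(x^2X)$ is then smaller than that of $v(X)$. Our general bounds cover these cases as they stand.

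\subsection{The medium as a gas of Gaussian centres}

The integral of $\nabla_{B'}{\cal K}|_{B'=0}$ over $t'$ has the form $-(i\omega/\pi)(\vec B/B^2)\,\phi(B^2,t)$, with $\phi=1$ in vacuum. Since $\nabla_B^2(\vec B\phi/B^2)=4\vec B\,\partial_X^2\phi$, we have
\begin{equation}\label{pde}
-\partial_t\phi=\rho X\partial_X^2\phi-v(X)\phi,\qquad \phi(X,L)=\phi(0,t)=1 .
\end{equation}
Equation (\ref{start}) becomes $S=\re F$ with $F=-\rho\int_0^L dt\,\partial_X\phi(0,t)$.

Let the centres $(t_j,s_j)$ form a Poisson process of intensity $dt\,\nu(ds)$. Define $w(t)$ backwards in time by
\begin{equation}\label{ric}
w(L)=0,\qquad \dot w=w^2\ \ \hbox{between centres},\qquad w(t_j-0)=w(t_j+0)+\sigma_j .
\end{equation}
Then $w$ stays in the closed first quadrant $\cQ$. By differentiation, the average $\phi=\langle e^{-wX/\rho}\rangle$ solves (\ref{pde}). Hence
\begin{equation}\label{F}
F=\int_0^L dt\,\langle w(t)\rangle=\big\langle\ln\det(1+K)\big\rangle .
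\end{equation}
The second form is that of \cite{RC}. The operator $K$ represents the form $\int|\psi|^2dM$, with $M=\sum_j\sigma_j\delta_{t_j}$, on functions with $\psi(0)=0$ and squared norm $\int_0^L|\dot\psi|^2dt$. Indeed the substitution $w=-\dot\chi/\chi$ makes (\ref{ric}) linear and gives the Fredholm series
\begin{equation}\label{fred}
\exp\int_0^Lw\,dt=\sum_{k\ge0}\int_{t_1<\dots<t_k}t_1(t_2-t_1)\cdots(t_k-t_{k-1})\prod_i M(dt_i).
\end{equation}

\section{Heuristic discussion of the scales}

We define a length $\ell$ by
\begin{equation}\label{ell}
\ell\inu\frac{|\sigma|\ell}{1+|\sigma|\ell}=\frac14 .
\end{equation}
The left-hand side increases from $0$ to $\infty$, so $\ell$ is unique. With $d=\min(L,\ell)$ and $z=|\sigma|d$ we put
\begin{equation}\label{eta}
\cA=d\inu\frac z{1+z},\qquad \eta=d\inu\Big(\frac z{1+z}\Big)^2,\qquad \cJ=d\inu\ln(1+z^2).
\end{equation}
They satisfy $\eta\le\cA\le1/4$ and $\eta\le\cJ$.

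The following picture motivates the calculation but is not used in it. The gluon forms over a distance $d$, during which one centre acts with strength $z/(1+z)$. This strength saturates, so that a very hard scattering counts no more than a moderately hard one. The total strength within a formation length has mean $\cA$ and variance $\eta$. An oscillator can reproduce the mean, provided it is adjusted to the saturated strength at each point. What is left should be an expansion in $\eta$. The variance is small both when centres are rare and when there are many weak ones. This is why one series can describe dilute and dense matter.

Below, $c$ and $C$ denote positive constants which may change from line to line. They depend at most on the order of the expansion or of a derivative, and never on $\omega$, $L$ or $\nu$. The sign $\asymp$ means equality up to such constants.

\section{General equation for the spectrum}

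\subsection{The effective medium}

Replace the jumps in (\ref{ric}) by a smooth drift $\Sigma(t)$. We introduce the solutions which start from the two ends of the medium, and require
\begin{equation}\label{cpa}
\begin{gathered}
\dot a=a^2-\Sigma,\quad a(L)=0;\qquad \dot b=\Sigma-b^2,\quad b\sim1/t\ \ (t\to0);\\
G=\frac1{a+b},\qquad \Sigma=\Phi'(G)=\inu\frac\sigma{1+\sigma G}.
\end{gathered}
\end{equation}
We show in Appendix A that the iteration of (\ref{cpa}), started from $G=t$, converges. Its limit is the solution we use. It is analytic in $\rho$ off the negative axis, and $\Sigma$ is integrable. At $\rho=2i/\omega$ the functions $a$, $b$, $\Sigma$ lie in $\cQ$. With $m(t)=\min(t,\ell)$ they obey
\begin{equation}\label{apriori}
\frac1{4\sqrt2\,m}\le|b|\le\frac1{|G|}\le\frac{3\sqrt2}m,\qquad
\re b\ge\max\Big(\frac1t,\frac1{8\ell}\Big).
\end{equation}

\subsection{Exact series around the effective medium}

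Consider the random variable $g_t=1/(w(t)+b(t))$. It describes a medium which is the effective one before $t$ and the true one after $t$. It takes values in $D_t=\{1/(w+b(t)):w\in\cQ\}$.

A centre changes $\ln(w+b)$ by $\ln(1+\sigma g)$. Equations (\ref{ric}) and (\ref{cpa}) therefore give
\[
-\frac d{dt}\Big\langle\ln\frac{w+b}{a+b}\Big\rangle=a-\langle w\rangle+\big\langle\Phi(g_t)-\Sigma g_t\big\rangle .
\]
The average on the left vanishes at $t=L$. It also vanishes as $t\to0$, where $b\to\infty$ while $a$ and $\langle|w|\rangle$ stay bounded (Appendix A). Integrating, we find the exact relation
\begin{equation}\label{master}
F=F_1+\int_0^Ldt\,\langle h^{(1)}_t(g_t)\rangle,\qquad F_1=\int_0^Ldt\,[\,a+\Phi(G)-G\Sigma\,],
\end{equation}
where
\begin{equation}\label{h1}
h^{(1)}_t(g)=\Phi(g)-\Phi(G_t)-\Phi'(G_t)(g-G_t).
\end{equation}
The condition $\Sigma=\Phi'(G)$ has made the remainder quadratic in the fluctuation.

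Between centres $-\dot g=1-2bg+\Sigma g^2$, and at a centre $g\to g/(1+\sigma g)$. We split this evolution in two. The equation $-\dot g=1-2bg$ is the motion in the effective medium. From $t'$ down to $t$ it gives the affine map
\begin{equation}\label{T}
T_{tt'}(g)=\beta_{tt'}\,g+\int_t^{t'}dt''\beta_{tt''},\qquad \beta_{tt'}=\exp\Big(-2\int_t^{t'}b\Big),
\end{equation}
which sends $D_{t'}$ into $D_t$ and $G_{t'}$ to $G_t$. The rest of the evolution acts on a function $H(g)$ as
\begin{equation}\label{P}
\cP_tH(g)=\inu\Big[H\Big(\frac g{1+\sigma g}\Big)-H(g)+\frac{\sigma g^2}{1+\sigma G_t}H'(g)\Big].
\end{equation}
Differentiating $\langle H(T_{tt'}g_{t'})\rangle$ with respect to $t'$, and using $g_L=G_L$, we get
\[
\langle H(g_t)\rangle=H(G_t)+\int_t^Ldt'\,\big\langle\cP_{t'}(H\circ T_{tt'})(g_{t'})\big\rangle .
\]
We insert this repeatedly in (\ref{master}). The estimates of Appendix B show that all the integrals converge absolutely. With
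\begin{equation}\label{rec}
h^{(n+1)}_{t'}=\cP_{t'}\int_0^{t'}dt\;h^{(n)}_t\circ T_{tt'},\qquad
F_{n+1}=\int_0^Ldt\;h^{(n+1)}_t(G_t)\qquad(n\ge1),
\end{equation}
the result is
\begin{equation}\label{series}
F=F_1+\dots+F_n+\int_0^Ldt\,\langle h^{(n+1)}_t(g_t)\rangle .
\end{equation}
We set $S_n=\re(F_1+\dots+F_n)$. The $F_n$ are ordinary integrals built from the one function $G(t)$.

To obtain $F_2$, put $u=1-g/G$ and $\tau=\sigma G/(1+\sigma G)$. Then $h^{(1)}=\inu[\ln(1-\tau u)+\tau u]$. A centre moves $u$ from $0$ to $\tau$, and $T_{tt'}$ multiplies $u$ by $r=\exp(-\int_t^{t'}dt''/G)$. Thus
\begin{equation}\label{F2}
F_2=\int_{0<t<t'<L}dt\,dt'\int\nu(ds)\,\nu(ds')\,\big[\ln(1-r\tau\tau')+r\tau\tau'\big].
\end{equation}

\section{Solution for the radiation spectrum}

\subsection{The first term}

Let $\Lambda=G(L)$. From (\ref{cpa}) one finds $\dot G=(b-a)G$ and
\[
\frac d{dt}(abG)=-\Sigma\dot G,\qquad \frac d{dt}(aG)=abG-G\Sigma .
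\]
The first relation says that $abG+\Phi(G)$ is constant, and so equal to $\Phi(\Lambda)$. Since $abG=(1-\dot G^2)/4G$,
\begin{equation}\label{first}
\dot G^2=1-4G\,[\Phi(\Lambda)-\Phi(G)] .
\end{equation}

Take $\rho$ real and positive for the moment. The equation $\ddot G=2G\Phi'(G)-(1-\dot G^2)/2G$ is reversible. After a zero of $\dot G$ the function $G$ would retrace its path to zero, which contradicts $G>0$ and $\dot G(L)=1$. Hence $\dot G>0$, and
\begin{equation}\label{quad}
L=\int_0^\Lambda\frac{dG}{\sqrt{1-4G\,[\Phi(\Lambda)-\Phi(G)]}} .
\end{equation}
The right-hand side has a positive derivative in $\Lambda$, as one sees by rescaling $G$ and using that $g\Phi'(g)$ increases. So (\ref{quad}) defines a smooth function $\Lambda(L)$.

The second relation gives $\int G\Sigma\,dt=\int abG\,dt$, and therefore
\[
F_1=L\,\Phi(\Lambda)-\int_0^\Lambda a\,dG,\qquad a=\frac{1-\dot G}{2G},
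\]
with $\dot G$ taken from (\ref{first}). By (\ref{quad}) this expression is stationary in $\Lambda$. It follows that
\begin{equation}\label{F1}
\frac{dF_1}{dL}=\Phi\big(\Lambda(L)\big).
\end{equation}
Continuing to $\rho=2i/\omega$ we obtain (\ref{main}). The integral in (\ref{quad}) then runs along the curve $G(t)$, and the square root is $\dot G$.

For the oscillator, $\Phi(g)=-\Omega^2g$, equation (\ref{quad}) gives $\Lambda=\tan(\Omega L)/\Omega$, and we recover $F_1=\ln\cos\Omega L$.

\subsection{The error}

In Appendix B we prove that $|h_t^{(n+1)}|\le C_n\eta^{n+1}/d$ on the whole of $D_t$ for $n\ge1$. No knowledge of the distribution of $g_t$ is then needed in (\ref{series}):
\begin{equation}\label{abs}
|F-F_1-\dots-F_n|\le C_n\,\frac Ld\,\eta^{n+1}.
\end{equation}
Appendix C gives the lower bounds
\begin{equation}\label{low}
S\ge c\,\frac Ld\,(\cA^2+\cJ),\qquad S_1\ge c\,\frac Ld\,\cJ .
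\end{equation}
Combining them we reach our main result. {\em For every potential (\ref{class}), every $\omega$ and $L$, and every $n\ge1$,}
\begin{equation}\label{rel}
\frac{|S-S_n|}S\le C_n\,\frac{\eta^{n+1}}{\cA^2+\cJ}\,,
\end{equation}
{\em where $C_n$ depends only on $n$.}

Since $\eta\le\cJ$, we also have $|S-S_1|\le C\eta\min(S,S_1)$. Thus $S_1$ is positive and $S_1\asymp S$ everywhere. At low density $d=L$ and $\eta$ is linear in $\nu$, so $S_n$ is exact to $n$-th order in opacity.

The bound (\ref{rel}) does not by itself imply convergence. We prove in Appendix D that $S_n\to S$ geometrically whenever the total scattering rate is finite, as it is in the GW model. The rate of convergence obtained there depends on $\omega$, $L$ and $\nu$.

\subsection{Coulomb scattering}

In the GW model $z=\xi/\alpha$ with $\xi=\kappa d/\lambda$. The integrals (\ref{eta}) give
\begin{equation}
\eta\asymp\frac d\lambda\min(1,\xi),\qquad \cA\asymp\eta\ln(2+1/\xi),\qquad \cJ\asymp\eta\ln(2+\xi).
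\end{equation}
Equation (\ref{ell}) shows that $\ell\ge\lambda/4$. By Jensen's inequality it also shows that $\xi_\ell=\kappa\ell/\lambda$ obeys $\xi_\ell^2/(1+\xi_\ell)\le\kappa/4$. Hence
\begin{equation}\label{ellGW}
\xi\le\sqrt\kappa,\qquad \ell\le\lambda/\sqrt\kappa\qquad\hbox{for }\kappa\le1 .
\end{equation}

The right-hand side of (\ref{rel}) is at most $C_n(\eta/\cA)^{n+1}$, which gives the first entry of (\ref{GWerr}). It is also at most $C_n\eta^n/\ln(2+\xi)$. This gives the second entry, because $\eta\le C\min(1,N,\kappa N^2)$ and $\xi\ge\kappa\min(N,1/4)$.

\subsection{Infinite matter}

For real $\rho$, the integral (\ref{quad}) diverges only when $\Phi(\Lambda)$ approaches the minimum of $1/4G+\Phi(G)$, which lies at $G=\ell$. As $L\to\infty$, the function $G(t)$ spends all but a bounded time in any given neighbourhood of that point. Vitali's theorem carries the limit to complex $\rho$. In the bulk we thus have $a=b=1/2G$ with $G$ constant, and $F_1/L$ tends to
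\begin{equation}\label{bulk}
\Gamma_1=\frac1{4G}+\Phi(G),\qquad 4G^2\Phi'(G)=1 .
\end{equation}
Let $\Gamma=\lim F/L$ be the exact rate. For every potential (\ref{class}) and every $\omega$, Appendix E gives the explicit bound
\begin{equation}\label{fifth}
|\Gamma-\Gamma_1|\le2|G|\Big(\inu|\tau|^2\Big)^2\le\frac15\,\re\Gamma_1 .
\end{equation}

In the GW model at small $\kappa$, define the complex logarithm $\cL$ by $\cL=\frac12\ln(4\cL/i\kappa)-\gamma_E$. The first three terms of the series give (Appendix E)
\begin{equation}\label{N3LL}
\Gamma=\frac{\sqrt{i\kappa\cL}}\lambda\left[1+\frac1{2\cL}-\frac{\pi^2-9}{24\,\cL^2}-\frac{16-13\zeta(3)}{32\,\cL^3}+O(\cL^{-4})\right].
\end{equation}
The first two terms in the bracket come from $\Gamma_1$. The next two come from $F_2$ and $F_3$, and their coefficients are only $0.036$ and $0.012$.

In the variables of eq.~(1.3) of \cite{BM}, the real part of (\ref{N3LL}) reproduces the first coefficient, $\gamma_E+\pi/4-\frac12\ln2=1.016$. For the second it gives $0.494$, where that paper quotes $0.316$. We have not traced the difference. Our coefficient is checked against an exactly solvable potential in Appendix E.

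\section{Energy loss in a finite length medium}

Let $\Delta E=(2\alpha_sC_R/\pi)\int_0^E d\omega\,S$ be the energy carried by the soft spectrum up to $\omega=E$. Let $\Delta E_n$ be the same integral with $S_n$, so that
\begin{equation}
\Delta E_1=\frac{2\alpha_sC_R}{\pi\lambda}\,\re\int_0^Ed\omega\int_0^Ldt\;f\Big(\frac{i\mu^2\Lambda(t)}{2\omega}\Big)
\end{equation}
in the GW model. Put $\omega_{BH}=\lambda\mu^2/2$ and $W=\min(E/\omega_{BH},N^2)$, and suppose that $W\ge2$.

For $\omega>\omega_{BH}W^{1/4}$ the relative error of the spectrum is at most $C_n/\ln^{n+1}W$, by (\ref{GWerr}). For smaller $\omega$, (\ref{abs}) gives $|S-S_n|\le C_nN$, so this region adds at most $C_nN\omega_{BH}W^{1/4}$ to the error of the integral. On the other hand, for $W/2\le1/\kappa\le W$ we have $\ell\le\lambda\sqrt W\le L$ by (\ref{ellGW}). There $\cA=1/4$, and (\ref{low}) gives $\int S\,d\omega\ge cN\omega_{BH}W^{1/2}$. We conclude that
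\begin{equation}\label{loss}
\frac{|\Delta E-\Delta E_n|}{\Delta E}\le\frac{C_n}{\ln^{n+1}W}.
\end{equation}
This holds for any ratio of $L$ to $L_{cr}=\sqrt{\lambda E/\mu^2}$. It covers the $L^2$ regime of BDMPS, the $L\sqrt E$ regime and the transition between them.

All these bounds concern the solution of (\ref{start}). They say nothing about the physical corrections to that formula, such as thermal masses, kinematic limits or overlapping emissions. When $L\gtrsim L_{cr}$ a realistic estimate should also use the finite-$x$ spectrum of section 2.1.

\appendix

\section{Existence of the effective medium}

\paragraph{Real $\rho>0$.}
Start from $G_0=t$, and let $G_{k+1}$ be computed from $\Sigma=\Phi'(G_k)$. Lowering $G_k$ raises $\Sigma$, $a$ and $b$, and so lowers $G_{k+1}$. Since $b\ge1/t$ we have $G_1\le G_0$, and the sequence decreases.

Suppose that $G_k\ge m/3$. The function $g\Phi'(g)$ increases, and $\ell\Phi'(\ell)=1/4\ell$. Therefore $\Sigma\le\Phi'(m/3)\le3/4m^2$. The function $y=3/2m$ then satisfies $y^2\pm\dot y\ge\Sigma$, because $0\le\dot m\le1$. By comparison $a,b\le3/2m$, which gives $G_{k+1}\ge m/3$. As $\Phi'(m/3)$ is integrable, the iteration converges to a solution of (\ref{cpa}) with $G\ge m/3$.

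Let $\bar G=\max G$. Comparison with a constant $\Sigma$ gives $b^2\ge\Phi'(\bar G)$, whence $\bar G^2\Phi'(\bar G)\le1$ and $\bar G\le4\ell$. Then $b^2\ge\Phi'(4\ell)\ge1/16\ell^2$. Altogether
\begin{equation}\label{real}
\frac1{4m}\le b\le\frac1G\le\frac3m .
\end{equation}

\paragraph{Complex $\rho$.}
Let $0<\arg\rho<\pi$, and suppose that $\Sigma$ lies in the sector $0\le\arg\Sigma\le\arg\rho$. Write $b=\dot\chi/\chi$, where $\ddot\chi=\Sigma\chi$ and $\chi(0)=0$. Then
\begin{equation}\label{green}
\chi^*\dot\chi(t)=\int_0^t\big(|\dot\chi|^2+\Sigma|\chi|^2\big).
\end{equation}
So $\chi$ has no zero for $t>0$, and $b$ lies in the same sector. The same holds for $a$, for $1/G$, and for the next $\Sigma=\inu(1/\sigma+G)^{-1}$.

At every step, therefore, $b$, $1/G$ and $\Sigma$ are analytic functions $h(\rho)$ which are positive for $\rho>0$ and preserve the upper half plane. Such a function has the representation \cite{SSV}
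\[
\ln h(\rho)={\rm const}+\int_0^\infty dk\,\xi(k)\Big(\frac k{1+k^2}-\frac1{k+\rho}\Big),\qquad0\le\xi\le1 .
\]
Hence $|h(\rho)|/h(|\rho|)$ is bounded above and below in terms of $\arg\rho$ alone. By Vitali's theorem the iteration converges in the whole cut plane, and by dominated convergence the limit solves (\ref{cpa}).

The positive and negative parts of $1/(k+1)-k/(k^2+1)$ each have integral $\frac12\ln2$. It follows that
\begin{equation}\label{sqrt2}
h(|\rho|)/\sqrt2\le|h(i|\rho|)|\le\sqrt2\,h(|\rho|).
\end{equation}
Together with (\ref{real}) and $a,b\in\cQ$, this proves the first part of (\ref{apriori}).

The bound $\re b\ge1/t$ follows from (\ref{green}) and the Schwarz inequality. Moreover $d(\re b)/dt\ge|b|^2-2(\re b)^2$, which is positive whenever $\re b<1/8\ell$. So $\re b$ cannot fall below that value.

Finally, (\ref{sqrt2}) applies to $w$ as well. For real $\rho$ the free motion $w\to w/(1+w\Delta)$ is subadditive, so $w(t)\le\sum_{t_j>t}\sigma_j/[1+\sigma_j(t_j-t)]$. At the physical point this gives $\langle|w|\rangle\le\sqrt2\inu\ln(1+|\sigma|L)$.

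\section{Estimate of the remainder}

We prove by induction on $n$ that
\begin{equation}\label{ind}
|g^k\partial_g^kh_t^{(n)}(g)|\le C\,\eta^n/d\qquad(g\in D_t)
\end{equation}
for all $k\ge1$, and also for $k=0$ when $n\ge2$.

On $D_t$ we have $\re g\ge0$ and $\re\sigma g\ge0$. By (\ref{apriori}), $|g|\le4\sqrt2\,m(t)\le24|G_t|$. As $m\le d$, it follows that $|\sigma g/(1+\sigma g)|\le C\min(1,z)$. We also note that $\inu\min(1,z^2)\le4\eta/d$.

\paragraph{The case $n=1$.}
It follows from
\begin{align*}
g\,\partial_gh^{(1)}&=\Big(1-\frac gG\Big)\inu\frac{\sigma g}{1+\sigma g}\,\frac{\sigma G}{1+\sigma G},\\
|g^k\partial_g^kh^{(1)}|&\le(k-1)!\inu\Big|\frac{\sigma g}{1+\sigma g}\Big|^k\qquad(k\ge2).
\end{align*}

\paragraph{The time integration.}
Let $g\in D_{t'}$ and $\Delta=t'-t$. By (\ref{apriori}) there is a constant $c_0$ such that $|\beta_{tt''}-1|\le1/4$ for $t''-t\le c_0m(t)$. If $\Delta\le c_0m(t)$, equation (\ref{T}) then gives
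\[
|T_{tt'}g|\ge|g+\Delta|-\tfrac14(|g|+\Delta)\ge c\,(|g|+\Delta).
\]
For larger $\Delta$ write $T_{tt'}=T_{tt''}\circ T_{t''t'}$ with $t''=t+c_0m(t)$. The same inequality then yields $|T_{tt'}g|\ge c\,m(t)$.

By (\ref{apriori}) we also have $|\beta_{tt'}|\le(t/t')e^{-\Delta/8\ell}$. Since $t/m(t)$ does not decrease, both cases give
\begin{equation}\label{contr}
\frac{|g\,\beta_{tt'}|}{|T_{tt'}g|}\le Ce^{-\Delta/8\ell}\Big(\frac{|g|}{|g|+\Delta}+\frac{|g|}{m(t')}\Big).
\end{equation}
The right-hand side is bounded. Using $|g|+\Delta\ge2\sqrt{|g|\Delta}$, its integral over $0<\Delta<t'$ is at most $C\sqrt{|g|d}$.

Now let $H=\int_0^{t'}dt\,h^{(n)}_t\circ T_{tt'}$. Because $T_{tt'}$ is affine, (\ref{ind}) implies for $k\ge1$
\begin{equation}\label{H}
|g^k\partial_g^kH|\le C\frac{\eta^n}d\int_0^{t'}dt\,\Big|\frac{g\,\beta_{tt'}}{T_{tt'}g}\Big|^k\le C\eta^n\sqrt{|g|/d}\,.
\end{equation}

\paragraph{The operator $\cP$.}
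Use the variable $Y=1/g\in\cQ$, for which $|Y|\ge c/d$. Then (\ref{H}) reads $|H^{(k)}(Y)|\le C\eta^n(d|Y|)^{-1/2}|Y|^{-k}$ for $k\ge1$. For $k\ge0$,
\[
\partial_Y^k\,\cP H=\inu\Big[H^{(k)}(Y+\sigma)-H^{(k)}(Y)-\frac\sigma{1+\sigma G}H^{(k+1)}(Y)\Big].
\]
On the segment from $Y$ to $Y+\sigma$ we have $|Y+ix|\ge\max(|Y|,x)$.

If $z\le1$, Taylor's formula bounds the bracket by
\[
C\eta^n|\sigma|^2\big(|Y|^{-2}+|G||Y|^{-1}\big)|Y|^{-k}\le C\eta^nz^2|Y|^{-k}.
\]
If $z>1$, the difference of the first two terms is at most $\int_0^\infty dx\,|H^{(k+1)}(Y+ix)|\le C\eta^n|Y|^{-k}$. The last term obeys the same bound, since $|\sigma/(1+\sigma G)|\le1/|G|\le24|Y|$.

Integrating over $\nu$ gives $|Y^k\partial_Y^k\cP H|\le C\eta^{n+1}/d$ for all $k\ge0$. Since $Y\partial_Y=-g\partial_g$, this is (\ref{ind}) for $n+1$.

\section{Lower bounds on the spectrum}

By (\ref{F}), $S=\frac12\langle\sum_j\ln(1+k_j^2)\rangle$, where the $k_j\ge0$ are the eigenvalues of $K/i$. Take $\lfloor L/d\rfloor$ disjoint cells of length $d$, and in each of them a tent function of height one. Its Rayleigh quotient is at least $Z/16$, where $Z=\sum z_i$ runs over the centres in the middle half of the cell. The tents have disjoint supports, so the min-max principle gives
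\[
S\ge c\,\frac Ld\,\big\langle\ln(1+Z^2)\big\rangle .
\]

We bound the average in two ways. First, $\ln(1+Z^2)\ge c(1-e^{-Z})^2$, and
\[
\langle1-e^{-Z}\rangle=1-\exp\Big[-\frac d2\inu(1-e^{-z})\Big]\ge1-e^{-\cA/2}.
\]
The average is therefore at least $c\cA^2$.

Second, $Z^2\ge\sum z_i^2$ and $\ln(1+y)\asymp\int_0^1(1-e^{-xy})\,dx/x$. The average of $1-\exp(-x\sum z_i^2)$ is $1-e^{-\psi}$, where $\psi=\frac d2\inu(1-e^{-xz^2})\le2\eta\le\frac12$. It is thus at least $\psi/2$, and the integral over $x$ gives $c\cJ$. This proves the first part of (\ref{low}).

For the second part, $\re\sigma\Lambda\ge0$ implies $\re\Phi(\Lambda)\ge\frac12\inu\ln(1+|\sigma\Lambda|^2)$. By (\ref{apriori}), $|\Lambda(t)|\ge cd$ for $t\ge L/2$, and it remains to integrate (\ref{F1}).

\section{Convergence of the series}

Suppose that $N=L\int\nu(ds)$ is finite. For $0\le\theta\le1$, let $F(\theta)$ be given by (\ref{F}) with centres of intensity $\theta\,dt\,\nu(ds)$ and with
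\[
M=(1-\theta)\Sigma\,dt+\sum_i\sigma_i\delta_{t_i}.
\]
The argument of section 4.2 applies with $\cP$ and $h^{(1)}$ multiplied by $\theta$. It gives
\[
F(\theta)=(1-\theta)\int_0^L a\,dt+\sum_{k=1}^n\theta^kF_k+O(\theta^{n+1}).
\]
It is therefore enough to show that $F(\theta)$ is analytic in a disc of radius larger than one. We use
\begin{equation}\label{pois}
F(\theta)=e^{-\theta N}\sum_{j\ge0}\frac{\theta^j}{j!}\int\prod_{i=1}^jdt_i\,\nu(ds_i)\;\ln\det(1+K).
\end{equation}

Let $|\theta_0|\le1$ and $\varphi=\arg(1-\theta_0)\in(-\frac\pi2,\frac\pi2)$, with $\varphi=0$ if $\theta_0=1$. Put $\alpha=\frac\pi4+\frac\varphi2$. The numbers $1$, $\sigma_i$ and $(1-\theta_0)\Sigma$ all lie within an angle $\pi/2$ of $e^{i\alpha}$. Hence $\re e^{-i\alpha}(1+K)\ge\cos\alpha>0$ at $\theta_0$, for every configuration.

The norm of $\partial_\theta K$ is at most $\int t|\Sigma|\,dt$, so $1+K$ stays invertible in a neighbourhood of $\theta_0$ which does not depend on the configuration. By compactness, no determinant has a zero in some fixed disc $|\theta|<1+2\delta$.

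On this disc (\ref{fred}) gives $\ln|\det(1+K)|\le{\rm const}+\sum_i\ln(1+|\sigma_i|L)$. At $\theta=1$ the operator $K/i$ is positive and has rank at most $j$, so there the modulus of the determinant is at least one and its phase at most $j\pi/2$. The Borel-Carath\'eodory inequality now yields
\[
|\ln\det(1+K)|\le{\rm const}\Big[1+j+\sum_i\ln(1+|\sigma_i|L)\Big]\qquad(|\theta|\le1+\delta).
\]
By (\ref{class}), the sum (\ref{pois}) converges uniformly on this smaller disc, as required.

\section{The rate in infinite matter}

For real $\rho$, $w(0)$ increases with $L$ and its mean stays bounded. By Vitali's theorem and (\ref{sqrt2}), it also has an integrable limit $w$ at the physical point, and $\Gamma=\langle w\rangle$.

From (\ref{bulk}), $G=|G|e^{-i\vartheta}$ with $0<\vartheta<\pi/4$. The function $\phi(y)=\langle e^{-wGy}\rangle$ is bounded for $y>0$, and $\phi'=O(1/y)$ at infinity. Stationarity gives
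\begin{equation}\label{ode}
\phi''=U\phi,\qquad U=G\inu\frac{1-e^{-\sigma Gy}}y,\qquad \phi(0)=1,\qquad G\Gamma=-\phi'(0).
\end{equation}

\subsection{Proof of (\ref{fifth})}

Put $\delta=\phi-e^{-y/2}$ and $R(y)=\int_y^\infty(U-\frac14)e^{-y'/2}dy'$, so that $-\delta''+U\delta=R'$. Multiplying (\ref{ode}) by $e^{-y/2}$, and this last equation by $\delta^*$, we obtain
\[
G(\Gamma-\Gamma_1)=\int_0^\infty R\,\delta'\,dy,\qquad
\int_0^\infty\big(|\delta'|^2+U|\delta|^2\big)dy=-\int_0^\infty R\,\delta'^{\,*}dy .
\]
For $\re x\ge0$ one has $|\arg(1-e^{-x})|\le|\arg x|$, and hence $\re U\ge0$. In the $L^2$ norm, therefore, $\|\delta'\|\le\|R\|$ and $|\Gamma-\Gamma_1|\le\|R\|^2/|G|$.

Since $G\inu\tau=\frac14$, we can write $R=G\inu R_\tau$ with $R_\tau'=-[(1-e^{-\sigma Gy})/y-\tau]e^{-y/2}$. The Laplace transform of $R_\tau$ at $p$ is $[k(-1)-k(u)]/p$, where $k(u)=\ln(1-\tau u)+\tau u$ and $u=(2p-1)/(2p+1)$. Parseval's formula on the circle $|u|=1$ gives
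\[
\|R_\tau\|^2=4\Big(|c_2|^2+\sum_{j\ge2}|c_j|^2\Big),\qquad c_j=\tau^j\int_0^1\frac{x^{j-1}dx}{1+\tau x}.
\]
Let $q=|\tau|^2$, so that $q\le\re\tau\le1$. Then $|1+\tau x|\ge1+qx\ge(1+q)x^{q/(1+q)}$, and $|c_j|\le|\tau|^j/[j+(j-1)q]$. Thus
\[
\frac{\|R_\tau\|^2}{4|\tau|^4}\le\frac2{(2+q)^2}+\frac q9+\sum_{j\ge4}\frac q{4j(j-1)}\le\frac12-\frac{5q}{18}+\frac q9+\frac q{12}\le\frac12 .
\]
This proves the first inequality of (\ref{fifth}).

For the second, let $x=|\sigma G|$ and $X=|1+\sigma G|^2=1+x^2+2x\sin\vartheta$. Define $Q=4|G|\inu x^2/X$ and $P=4|G|\inu x/X$. We have to show that $4|G|\,\re\Gamma_1\ge\frac52Q^2$. The real and imaginary parts of $4G\inu\tau=1$ give
\[
P=\tan\vartheta,\qquad Q=\frac{1-P^2}{\sqrt{1+P^2}} .
\]
The function $\frac12(x+1/x)\ln(1+x^2)$ is convex, and its tangent at $x=3$ lies above $2x-\frac94$. Hence $\frac12X\ln X\ge x\sin\vartheta+\max(0,2x^2-\frac94x)$. Dividing by $X$ and integrating,
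\[
4|G|\,\re\Gamma_1\ge\cos\vartheta+P\sin\vartheta+\max(0,2Q-\tfrac94P)\ge1+\max(0,2Q-\tfrac94P).
\]
If $Q\le0.63$ we are done. Otherwise put $e=1-Q<0.37$. Then $P^2<0.3$, and the convexity of $Q$ as a function of $P^2$ gives $P^2\le0.8\,e$. It follows that
\[
\tfrac52Q^2-2Q+\tfrac94P\le\tfrac12-2.07\,e+2.02\sqrt e<1 ,
\]
which completes the proof.

\subsection{Derivation of (\ref{N3LL})}

The limits of $F_n/L$ exist by dominated convergence, thanks to (\ref{contr}). As in Appendix D, for $n\ge2$ they are the successive orders of perturbation theory in $U-\frac14$ for (\ref{ode}). In the GW model, up to powers of $\kappa$,
\[
\frac1{2G}=\frac{\sqrt{i\kappa\cL}}\lambda,\qquad U-\frac14=\epsilon\,(1-\gamma_E-\ln y),\qquad\epsilon=\frac1{4\cL}.
\]
Write $\phi'/\phi=-\frac12+\chi$, so that $\chi'-\chi+\chi^2=U-\frac14$. With $f$ from (\ref{f}) and $q(y)=f(y)-1$, iteration gives $\chi=\epsilon q+\epsilon^2e^y\int_y^\infty e^{-y'}q^2dy'+\dots$. Denote $\int_0^\infty dy\,e^{-y}(\dots)$ by $\langle\dots\rangle_y$. Then $\chi(0)=-\epsilon+\langle\chi^2\rangle_y$, and
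\begin{equation}\label{pert}
2G\Gamma=1+2\epsilon-2\epsilon^2\langle q^2\rangle_y-4\epsilon^3\langle pq^2\rangle_y+O(\epsilon^4),
\end{equation}
where $p=\int_0^yq=f+y(f-f'-2)$. The order of the remainder follows from (\ref{abs}).

Let $[j,k,l]=\langle y^jf^kf'^{\,l}\rangle_y$. Since $f''=f'-1/y$ and $f(0)=0$, integration by parts gives for $j+k>0$
\[
(1-l)[j,k,l]=j[j-1,k,l]+k[j,k-1,l+1]-l[j-1,k,l-1].
\]
We have $f'=\int_1^\infty e^{-(x-1)y}dx/x$ and $f'^{\,2}=2\int_1^\infty e^{-(x-1)y}\ln x\,dx/(1+x)$. These give the starting values $[0,0,1]=1$, $[1,0,1]=\frac12$, $[0,0,2]=\pi^2/6$, and
\[
[0,0,3]=\int_1^\infty\frac{2\ln^2x\,dx}{x^2-1}=\frac72\zeta(3),\qquad
[0,1,2]=[0,0,3]-\int_1^\infty\frac{2\ln^2x\,dx}{x(x+1)}=\frac12\zeta(3).
\]
The recursion then yields
\begin{align*}
\langle f\rangle_y&=1,&\langle f^2\rangle_y&=\frac{\pi^2}3-2,&\langle f^3\rangle_y&=\frac{\pi^2}2+6-\frac{15}2\zeta(3),\\
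\langle yf\rangle_y&=\frac32,&\langle yf^2\rangle_y&=\frac52,&\langle yf^3\rangle_y&=\frac{\pi^2}2-\frac{27}4+\frac{21}4\zeta(3).
\end{align*}
Hence $\langle q^2\rangle_y=\pi^2/3-3$. One more integration by parts gives
\[
\langle pq^2\rangle_y=\big\langle\tfrac43q^3+\tfrac23yq^3+q^2-yq^2\big\rangle_y=8-\tfrac{13}2\zeta(3).
\]
Inserting these values in (\ref{pert}) we obtain (\ref{N3LL}).

As a check, replace $U$ by the pure power $Ay^{-4\epsilon}$ with $A=\frac14e^{4\epsilon(1-\gamma_E)}$. At second order this adds $4\epsilon^2(1+\pi^2/6)$ to (\ref{pert}), for a total of $1+2\epsilon+10\epsilon^2$. The exact Bessel function solution gives $-\phi'(0)=(k^2A)^k\,(-k)!/k!$ with $k=1/(2-4\epsilon)$, and $-2\phi'(0)$ has the same expansion.

\begin{thebibliography}{99}
\bibitem{LPM} L.D.~Landau and I.Ya.~Pomeranchuk, {\em Dokl. Akad. Nauk SSSR} 92 (1953) 535, 735; A.B.~Migdal, {\em Phys. Rev.} 103 (1956) 1811.
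\bibitem{GW} M.~Gyulassy and X.-N.~Wang, {\em Nucl. Phys.} B420 (1994) 583.
\bibitem{BDMPS} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller, S.~Peign\'e and D.~Schiff, {\em Nucl. Phys.} B483 (1997) 291, hep-ph/9607355.
\bibitem{Z} B.G.~Zakharov, {\em JETP Lett.} 63 (1996) 952; 65 (1997) 615.
\bibitem{BDMS} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller and D.~Schiff, {\em Nucl. Phys.} B531 (1998) 403.
\bibitem{GLV} M.~Gyulassy, P.~L\'evai and I.~Vitev, {\em Nucl. Phys.} B594 (2001) 371; U.A.~Wiedemann, {\em Nucl. Phys.} B588 (2000) 303.
\bibitem{BK} V.N.~Baier and V.M.~Katkov, {\em Phys. Rev.} D57 (1998) 3146.
\bibitem{AD} P.~Arnold and \c C.~Do\u gan, arXiv:0804.3359; P.~Arnold and W.~Xiao, arXiv:0810.1026.
\bibitem{MT} Y.~Mehtar-Tani, arXiv:1903.00506; Y.~Mehtar-Tani and K.~Tywoniuk, arXiv:1910.02032.
\bibitem{BM} J.~Barata and Y.~Mehtar-Tani, arXiv:2004.02323.
\bibitem{ITT} J.H.~Isaksen, A.~Takacs and K.~Tywoniuk, arXiv:2206.02811.
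\bibitem{num} S.~Caron-Huot and C.~Gale, arXiv:1006.2379; C.~Andr\'es, L.~Apolin\'ario and F.~Dom\'inguez, arXiv:2002.01517; M.~Leit\~ao, J.G.~Milhano and A.~Soto-Ontoso, arXiv:2606.26039.
\bibitem{RC} M.~Rodr\'iguez Calvo, arXiv:2611.11606.
\bibitem{Arnold} P.~Arnold, {\em Phys. Rev.} D79 (2009) 065025.
\bibitem{Soven} P.~Soven, {\em Phys. Rev.} 156 (1967) 809.
\bibitem{FL} H.L.~Frisch and S.P.~Lloyd, {\em Phys. Rev.} 120 (1960) 1175.
\bibitem{AGZ} P.~Aurenche, F.~Gelis and H.~Zaraket, {\em JHEP} 05 (2002) 043.
\bibitem{SSV} R.L.~Schilling, R.~Song and Z.~Vondra\v cek, {\em Bernstein Functions}, de Gruyter, 2012, chapter 6.
\end{thebibliography}

\end{document}
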